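\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\textbf{\Large A short proof that Fermi coordinates are global in non inflationary Robertson-Walker cosmologies}

\vspace{4mm}
\parbox{11cm}{\small Klein and Randles proved that the Fermi coordinates of a comoving observer cover all of an expanding, non inflationary, flat or open Robertson-Walker spacetime, and they found the metric in those coordinates. A short, self-contained proof of their theorem is given. It rests on one identity: the Fermi coframe is a Lorentz boost of the comoving coframe. The metric, the invertibility of the coordinate map and the fact that distinct Fermi space slices never meet are all read off from this identity. A few more lines give Klein's extension of the theorem to smooth scale factors with non increasing Hubble parameter.}
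\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A comoving observer in a Robertson-Walker spacetime $(\mathcal M,g)$ has two natural ways to decide which events are simultaneous. One is to use the level sets of cosmological time $t$, on which Hubble's law is formulated. The other is to use the \emph{Fermi space slices} $\mathcal M_\tau$, swept out by the geodesics that leave the observer's world line $\gamma$ orthogonally at proper time $\tau$ \cite{rindler,page}.

The second choice comes with coordinates. Let $e_0=\dot\gamma,e_1,e_2,e_3$ be a parallel orthonormal tetrad along $\gamma$, and put
\begin{equation}\label{E}
E(\tau,\mathbf x)=\exp_{\gamma(\tau)}\big(xe_1+ye_2+ze_3\big),\qquad \mathbf x=(x,y,z),
\end{equation}
on the set $D$ of all $(\tau,\mathbf x)$ for which the right side exists. By the basic properties of the exponential map \cite{oneill}, $D$ is open, $E$ is smooth, and at $\mathbf x=0$ the differential $dE$ carries the coordinate basis to the tetrad. \emph{Fermi coordinates} \cite{MM} are the components of $E^{-1}$. They always exist near $\gamma$, and they are \emph{global} if $E:D\to\mathcal M$ is a diffeomorphism.

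Exact Fermi coordinates for de Sitter space and some other special spacetimes were found in \cite{CM,KC}. Klein and Randles \cite[Theorems 2 and 3]{KR} found them for expanding Robertson-Walker spacetimes, and proved them global when the scale factor satisfies $\ddot a\le0$. Their proof computes a Jacobian determinant, transforms the metric by inverting and multiplying matrices of integrals, and simplifies the results by integration by parts. It then reaches $\gamma$ through a fourth order Taylor expansion. Inflationary power laws were treated in \cite{BHK}. Klein \cite{K} then showed, by adding integral estimates to the computations of \cite{KR}, that in big bang models with non increasing Hubble parameter the chart fills the interior of the cosmological event horizon.

In this paper we prove the theorem of Klein and Randles, with all of its formulas, without those computations. The slope of a geodesic in $\mathcal M_\tau$ is recorded by an angle $\psi$. The Gauss lemma then gives, for $\rho=|\mathbf x|$ and the comoving radial coordinate $\chi$,
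\[
d\rho=\tan\psi\,dt+a\sec\psi\,d\chi,\qquad N\,d\tau=\sec\psi\,dt+a\tan\psi\,d\chi .
\]
Holding $\psi$ fixed in the second equation gives the function $N$, which is visibly positive when $\ddot a\le0$. Holding $t$ fixed shows that the slices do not meet. Subtracting the squares of the two equations gives the metric.

Several ingredients are borrowed. The plan of fixing $t$ and proving that $\chi$ increases with $\tau$ is from \cite{KR}, and the comparison of $\chi$ with $\int dt/a$ is from \cite{K}. A relation between $g_{\tau\tau}$ and the rate of that increase can be seen by comparing formulas in \cite{K,KRe}. The speed $\sin\psi$ of our boost is the kinematic relative speed computed in \cite{BK}, and the variation field of the orthogonal geodesics is used in \cite{KC}. Our contribution is to start from the boost identity and to deduce the theorem from it.

Sect.~2 finds the geodesics, and Sect.~3 proves the theorem. The rest is not needed for that proof. Sect.~4 treats radii and relative velocities, Sect.~5 treats examples and the inflationary case, and Sect.~6 concludes.

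\section{Notation and spacelike geodesics}

Let $\mathcal M=(0,\infty)\times\mathbb R^3$. Write its points as $(t,\boldsymbol\xi)$, where $\boldsymbol\xi=\chi\mathbf n$ and $\mathbf n$ is a unit vector. The metric is
\begin{equation}\label{rw}
ds^2=-dt^2+a(t)^2\big(d\chi^2+S_k^2(\chi)\,d\Omega^2\big),
\end{equation}
where $d\Omega^2=|d\mathbf n|^2$, $S_0(\chi)=\chi$ and $S_{-1}(\chi)=\sinh\chi$. As in \cite{KR} we take $k=0$ or $-1$; for $k=1$ see Remark \ref{closed}. Throughout, $a$ is smooth and positive with $\dot a>0$. Its inverse function is $b$, and $H=\dot a/a$. Then
\begin{equation}\label{b}
\dot b(a)=1/\dot a>0,\qquad \ddot b(a)=-\ddot a/\dot a^{3},\qquad 1/H=a\,\dot b(a).
\end{equation}

The observer is $\gamma(\tau)=(\tau,\mathbf 0)$, with tetrad $e_0=\partial_t$, $e_j=a^{-1}\partial_{\xi^j}$. This tetrad is parallel because $\nabla_{\partial_t}\partial_t=0$ and $\nabla_{\partial_t}\partial_{\xi^j}=H\partial_{\xi^j}$.

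The surface $\{(t,\chi\mathbf n):t>0,\ \chi\in\mathbb R\}$ is the fixed set of the rotations about $\mathbf n$, so it is totally geodesic. Its metric is $-dt^2+a^2d\chi^2$ for every $\mathbf n$. Let $\rho\mapsto Y(\tau,\rho)=(t(\tau,\rho),\chi(\tau,\rho))$ be the geodesic of this two dimensional metric with initial point $(\tau,0)$ and initial velocity $(0,1/a(\tau))$, and let $[0,\rho_\tau)$ be its maximal forward interval of existence. Then
\begin{equation}\label{radial}
E(\tau,\rho\mathbf n)=\big(t(\tau,\rho),\chi(\tau,\rho)\mathbf n\big),\qquad D=\{(\tau,\mathbf x):\tau>0,\ |\mathbf x|<\rho_\tau\}.
\end{equation}
From now on a prime means $\partial/\partial\rho$, $A$ means $a(\tau)$, and $a$ and $H$ without an argument are evaluated at $t$.

\begin{theorem}\label{geo}
The number $\rho_\tau$ is finite, and $t$ decreases strictly from $\tau$ to $0$ as $\rho$ runs through $[0,\rho_\tau)$. The angle $\psi=\arctan(-t')\in[0,\pi/2)$ satisfies
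\begin{equation}\label{ode}
t'=-\tan\psi,\qquad a\chi'=\sec\psi,\qquad a=A\cos\psi,\qquad \psi'=H>0.
\end{equation}
Hence $(\tau,\psi)$ may be used as coordinates in place of $(\tau,\rho)$, and
\begin{equation}\label{int}
\begin{gathered}
t=b(A\cos\psi),\\
\chi=\int_0^\psi\dot b(A\cos u)\sec u\,du,\qquad
\rho=A\int_0^\psi\dot b(A\cos u)\cos u\,du.
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
The geodesic equations are $a^2\chi'=A$ and $t''=-a\dot a\,\chi'^2$. Since the speed is one, $(a\chi')^2=1+t'^2=\sec^2\psi$. Thus $a\chi'=\sec\psi$, and the two geodesic equations become $a=A\cos\psi$ and $\psi'=H$. By \eqref{b}, $d\rho/d\psi=a\dot b(a)$ and $d\chi/d\psi=\dot b(a)\sec\psi$, which gives \eqref{int}.

The positive function $t$ has $t'(0)=0$ and $t''<0$, so it is strictly decreasing and $\rho_\tau<\infty$. If it had a positive limit, then $t'$ and $\chi'$ would be bounded by \eqref{ode}. The geodesic and its velocity would stay in a compact set, and could be continued past $\rho_\tau$.
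\end{proof}

\section{Fermi coordinates}

Define
\begin{equation}\label{N}
N=\dot a(\tau)\left(\dot b(A\cos\psi)+A\sin\psi\int_0^\psi\ddot b(A\cos u)\,du\right).
\end{equation}

\begin{lemma}\label{boost}
On the set $\tau>0$, $0\le\rho<\rho_\tau$, the functions $t$ and $\chi$ satisfy
\begin{align}
d\rho&=\tan\psi\,dt+a\sec\psi\,d\chi,\label{drho}\\
N\,d\tau&=\sec\psi\,dt+a\tan\psi\,d\chi.\label{dtau}
\end{align}
Consequently $-dt^2+a^2d\chi^2=-N^2d\tau^2+d\rho^2$.
\end{lemma}

\begin{proof}
By \eqref{ode}, the right side of \eqref{drho} is the one-form $g(Y',dY)$. Its value on $\partial_\rho$ is $1$. Its value on $\partial_\tau$ is $g(Y',\partial_\tau Y)$, which vanishes at $\rho=0$ and does not depend on $\rho$, by the usual proof of the Gauss lemma:
\[
\partial_\rho\,g(Y',\partial_\tau Y)=g(Y',\nabla_\rho\partial_\tau Y)=g(Y',\nabla_\tau Y')=\tfrac12\,\partial_\tau\,g(Y',Y')=0.
\]
This proves \eqref{drho}.

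By \eqref{ode}, the right side of \eqref{dtau} vanishes on $\partial_\rho$, so it is a multiple of $d\tau$. The multiplier can therefore be found by varying $\tau$ in any convenient way. With $\psi$ held fixed, \eqref{int} gives
\[
\sec\psi\,dt=\dot a(\tau)\,\dot b(A\cos\psi)\,d\tau,\qquad
d\chi=\dot a(\tau)\left(\int_0^\psi\ddot b(A\cos u)\,du\right)d\tau .
\]
Since $a\tan\psi=A\sin\psi$, the multiplier is $N$. The last assertion follows from $\sec^2\psi-\tan^2\psi=1$.
\end{proof}

Let $\chi_{\rm hor}(t)=\int_t^\infty ds/a(s)$. When finite, this is the comoving radius of the event horizon of $\gamma$.

\begin{lemma}\label{chart}
If $N>0$ everywhere, then $E$ is a diffeomorphism of $D$ onto an open set that contains every event with $\chi<\chi_{\rm hor}(t)$.
\end{lemma}

\begin{proof}
For $\rho>0$ we have $\chi>0$, and by \eqref{radial} and Lemma \ref{boost} the pullback of \eqref{rw} under $E$ is
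\begin{equation}\label{polar}
ds^2=-N^2d\tau^2+d\rho^2+a^2S_k^2(\chi)\,d\Omega^2.
\end{equation}
This is nondegenerate, so $dE$ is invertible for $\rho>0$. It is also invertible at $\rho=0$, where it carries the coordinate basis to the tetrad. Thus $E$ is a local diffeomorphism.

Fix $t_0>0$. By Theorem \ref{geo}, the geodesic $Y(\tau,\cdot)$ misses the level $t=t_0$ if $\tau<t_0$. If $\tau\ge t_0$ it meets that level exactly once, at $\psi=\arccos(a(t_0)/A)$. Let $\chi_{t_0}(\tau)$ be the value of $\chi$ there. By \eqref{int}, this function is continuous for $\tau\ge t_0$, smooth for $\tau>t_0$, and zero at $\tau=t_0$. Setting $dt=0$ in \eqref{dtau} gives
\[
a(t_0)\tan\psi\;\frac{d\chi_{t_0}}{d\tau}=N>0\qquad(\tau>t_0).
\]
So $\chi_{t_0}$ is strictly increasing, and the pair $(t,\chi)$ determines $\tau$, and then $\rho$. By \eqref{radial}, $E$ is injective.

Finally, $a\chi'>|t'|$ by \eqref{ode}, so $\chi_{t_0}(\tau)\ge\int_{t_0}^\tau ds/a(s)$. Hence $\chi_{t_0}$ takes every value in $[0,\chi_{\rm hor}(t_0))$.
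\end{proof}

\begin{theorem}[Klein and Randles]\label{main}
Let $a(t)$ be smooth and positive on $(0,\infty)$, with $\dot a>0$ and $\ddot a\le0$. Then $(\tau,x,y,z)=E^{-1}$ is a global Fermi chart on $\mathcal M$, whose coordinate frame is a parallel tetrad along $\gamma$. The change of coordinates is given by \eqref{radial} and \eqref{int}. With $N$ as in \eqref{N}, the metric is \eqref{polar} in polar form, and in Cartesian form it is
\begin{equation}\label{cart}
\begin{split}
ds^2={}&-N^2d\tau^2+dx^2+dy^2+dz^2\\
&+\lambda_k\big[(y\,dz-z\,dy)^2+(z\,dx-x\,dz)^2+(x\,dy-y\,dx)^2\big].
\end{split}
\end{equation}
Here $\lambda_k=\big(a^2S_k^2(\chi)-\rho^2\big)/\rho^4$ extends smoothly to all of $D$, and is a smooth function of $\tau$ and $\rho^2$.
\end{theorem}

\begin{proof}
By \eqref{b}, $\ddot b\ge0$, so $N>0$ by \eqref{N}. Since $a$ is concave it grows at most linearly, so $\chi_{\rm hor}\equiv\infty$. By Lemma \ref{chart}, $E$ is a diffeomorphism of $D$ onto $\mathcal M$. Along $\gamma$ the coordinate frame is $e_0,\dots,e_3$, which is parallel.

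For $\rho>0$, \eqref{cart} is \eqref{polar} rewritten using $d\rho^2+\rho^2d\Omega^2=|d\mathbf x|^2$ and $\rho^4d\Omega^2=|\mathbf x\times d\mathbf x|^2$. The metric component $g_{xy}$ is smooth on $D$ because $E$ is smooth, and it equals $-xy\lambda_k$ for $\rho>0$. It therefore vanishes where $x=0$ and where $y=0$. The fundamental theorem of calculus, applied twice, gives
\[
\lambda_k=-\int_0^1\!\!\int_0^1(\partial_x\partial_y\,g_{xy})(\tau,rx,sy,z)\,dr\,ds
\]
for $xy\ne0$, and by continuity for all $\rho>0$. The right side is smooth on $D$, so it is the required extension, and \eqref{cart} holds at $\rho=0$ by continuity.

By rotational symmetry, $\lambda_k=f(\tau,\rho)$ with $f$ smooth and even in $\rho$. For any such $f$, the derivative $\partial f/\partial(\rho^2)=\frac12\int_0^1f''(\tau,s\rho)\,ds$ is again smooth and even. By iteration, $f$ is smooth in $(\tau,\rho^2)$.
\end{proof}

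\begin{remark}
The formulas of \cite{KR} are written in terms of $\sigma=(A/a)^2=\sec^2\psi$. Put $\tilde\sigma=\sec^2u$, so that $du=d\tilde\sigma/(2\tilde\sigma\sqrt{\tilde\sigma-1})$. Then \eqref{int} becomes Theorem 1 of \cite{KR}, and \eqref{N} becomes
\[
g_{\tau\tau}=-N^2=-\dot a(\tau)^2\left(\dot b\Big(\frac{A}{\sqrt\sigma}\Big)+\frac{A\sqrt{\sigma-1}}{2\sqrt\sigma}\int_1^\sigma\frac{\ddot b(A/\sqrt{\tilde\sigma})}{\tilde\sigma\sqrt{\tilde\sigma-1}}\,d\tilde\sigma\right)^2,
\]
which is the expression found there. Thus Theorem \ref{main} contains Theorems 2 and 3 of \cite{KR}. Their additional hypothesis that $a$ is unbounded was not needed.
\end{remark}

\begin{remark}\label{closed}
For $k=1$, where $S_1(\chi)=\sin\chi$, restrict $E$ to the part of $D$ on which $\chi<\pi$. The same proof gives a Fermi chart, with the same formulas, on the complement of the antipodal world line $\chi=\pi$. No more is possible, because the geodesics from $\gamma(\tau)$ in all directions meet if they reach $\chi=\pi$.
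\end{remark}

\section{Proper radii and Fermi relative velocities}

The number $\rho_\tau$ is the proper radius of $\mathcal M_\tau$. The first corollary, together with Theorem \ref{geo}, recovers \cite[Theorem 4]{KR}. The second is a formula of \cite{BK}.

\begin{corollary}
If $\ddot a\le0$, then $\rho_\tau$ is strictly increasing in $\tau$, and $\rho_\tau\le1/H(\tau)$.
\end{corollary}

\begin{proof}
By Theorem \ref{geo},
\begin{equation}\label{radius}
\rho_\tau=A\int_0^{\psi_\tau}\dot b(A\cos u)\cos u\,du,\qquad \psi_\tau=\arccos\frac{a(0^+)}{A}\le\frac\pi2 .
\end{equation}
The integrand and $\psi_\tau$ are positive and non decreasing in $A$, so $\rho_\tau$ is strictly increasing. Also $\rho_\tau\le A\dot b(A)\int_0^{\pi/2}\cos u\,du=1/H(\tau)$.
\end{proof}

\begin{corollary}
A comoving particle in the Fermi chart has Fermi relative speed $d\rho/d\tau=N\sin\psi$.
\end{corollary}

\begin{proof}
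Set $d\chi=0$ and divide \eqref{drho} by \eqref{dtau}.
\end{proof}

\section{Particular cosmologies}

\emph{Power laws}

For $a(t)=t^\alpha$ with $0<\alpha\le1$, Theorem \ref{main} applies, and \eqref{radius} gives the radius found in \cite{KR}:
\[
\rho_\tau=\frac\tau\alpha\int_0^{\pi/2}(\cos u)^{1/\alpha}\,du=\tau\,\frac{\sqrt\pi\;\Gamma(\frac1{2\alpha}+\frac12)}{2\alpha\,\Gamma(\frac1{2\alpha}+1)}.
\]
By \eqref{N}, $N=1$ in the Milne universe ($\alpha=1$), and $N=\cos\psi+\psi\sin\psi$ in the radiation-dominated universe ($\alpha=1/2$).

\emph{Cosmologies with non increasing Hubble parameter}

In the proof of Lemma \ref{boost} we were free to choose what to hold fixed while varying $\tau$. A different choice gives the main theorem of \cite{K} for smooth scale factors. A big bang need not be assumed.

\begin{theorem}[Klein]\label{infl}
Let $a(t)$ be smooth and positive on $(0,\infty)$, with $\dot a>0$ and $\dot H\le0$. Then $E$ is a diffeomorphism of $D$ onto $\{\chi<\chi_{\rm hor}(t)\}$, and the metric has the form stated in Theorem \ref{main}.
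\end{theorem}

\begin{proof}
Let $R(s)=s\,\dot b(s)$. By \eqref{b}, $R(a)=1/H$, so $R$ is positive and non decreasing. Use $v=A^{-1}\tan\psi$ as the parameter along the geodesics. By \eqref{ode}, $v'=H\chi'$ and $a^{-2}=A^{-2}+v^2$. Hence
\[
a(t)=(A^{-2}+v^2)^{-1/2},\qquad \chi=\int_0^vR\big((A^{-2}+w^2)^{-1/2}\big)\,dw .
\]
With $v$ held fixed, $\partial t/\partial\tau>0$ and $\partial\chi/\partial\tau\ge0$. So $N>0$ by \eqref{dtau}, and Lemma \ref{chart} applies.

It remains to bound the image when $\chi_{\rm hor}$ is finite. In that case $a$ is unbounded. Since $v<1/a(t)$ and $R$ is non decreasing,
\[
\chi<\int_0^{1/a(t)}R(1/w)\,dw=\int_t^\infty\frac{ds}{a(s)}=\chi_{\rm hor}(t),
\]
where we substituted $w=1/a(s)$. The proofs of the statements about the metric did not use $\ddot a\le0$, so they carry over.
\end{proof}

For example, in the de Sitter universe $H$ is constant, so $\psi=H\rho$, and \eqref{N} gives $N=\cos(H\rho)$, in agreement with \cite{CM}.

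\section{Conclusions}

The theorem of Klein and Randles follows from the two equations of Lemma \ref{boost}. They hold for every expanding scale factor, and they show that the single inequality $N>0$ makes the Fermi map both a local diffeomorphism and injective. The non inflationary hypothesis is used only to see that $N>0$ and that there is no event horizon. Smoothness at the observer's world line is inherited from the exponential map, so no expansion is needed there. The same two lemmas give the inflationary case, where only the check that $N>0$ and the identification of the image are different.

\end{document}
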